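\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\im}{\mathrm{im}\,}

\begin{document}

\title{Integration and rigidity of braided-Lie algebras}
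\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate the braided-Lie algebra $\CL$ of a generating comodule $V$ of any factorisable Hopf algebra $H$ with a nonzero integral, over any field. This includes the duals of all finite-dimensional quantum doubles, semisimple or not. We prove that the Hopf envelope of the FRT bialgebra of $V$, whose transmutation is the Hopf envelope of $U(\CL)$, is a faithfully flat central extension of $H$ by the functions on an ordinary affine group scheme. Its points are the braided autoequivalences $F$ of $H$-comodules equipped with an isomorphism $V\cong F(V)$. Thus every such $R$-matrix has a quantum Frobenius map, whose classical group consists of dualities. We then determine the formal deformations, among all solutions of the Yang--Baxter equation, of every $R$-matrix coming from a complex semisimple quasitriangular Hopf algebra. If only scalars commute with the action of $\CL$ on $V$, the multiples of conjugates of the $R$-matrix form an entire smooth connected component of the scheme of invertible solutions. Both results apply to every quasiparticle $V_{\CC,\pi}$ of $D(G)$ for which $G$ is centreless and generated by $\CC$.
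\end{abstract}
\maketitle

\section{Introduction}

The quasiparticles of the Kitaev model for a finite group $G$ are the irreps $V_{\CC,\pi}$ of the quantum double $D(G)$, labelled by a conjugacy class and an irrep of its centraliser. They are $G$-graded $G$-modules, with braiding
\begin{equation}\label{Psi}\Psi(v\tens w)=|v|\la w\tens v.\end{equation}
Majid and McCormack \cite{MM} attach to each of them a braided-Lie algebra $\CL_{\CC,\pi}$ in the sense of \cite{Ma:lie}, or `braided rack'. Its enveloping algebra is the transmutation of the FRT bialgebra $A(R)$, where $R$ is the $R$-matrix of $V_{\CC,\pi}$. Neither has an antipode. Under reality assumptions on $(\CC,\pi)$ they find Hopf quotients $B_{\CC,\pi}$ and $H_{\CC,\pi}$, and for $G=S_3$ they observe that these can be strictly bigger than the double. They leave open a general construction, and the passage from groups to Hopf algebras.

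Behind this lie two basic questions of any Lie theory. Which quantum groups have a given braided-Lie algebra? And are the semisimple ones rigid? Classically, the answers are the theory of the universal cover and Whitehead's lemma. We prove versions of both, for a class of quantum groups much larger than $D(G)$.

In Section~\ref{seccover} we take any factorisable coquasitriangular Hopf algebra $H$ with a nonzero integral, and a comodule $V$ generating it. Our first main result, Theorem~\ref{thmcover}, places the Hopf envelope $H(R)$ of $A(R)$ in a central extension
\[ k[\Gamma]\hookrightarrow H(R)\twoheadrightarrow H,\qquad \Gamma(k)=\{(F,\phi)\}/\!\cong,\]
where $F$ is a braided autoequivalence of $H$-comodules and $\phi:V\cong F(V)$. The coverings of $H$ generated by $V$ correspond to the closed subgroups of $\Gamma$. So the FRT relations for a single quasiparticle already contain every duality of the theory that fixes it. For $S_3$, the extension seen in \cite{MM} has dimension $72$, and its covering group is the electric--magnetic duality of the Kitaev model. For small quantum groups the same theorem produces the classical simple group.

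The existence of $H(R)$ goes back to \cite{Man,Hay,Sch92}, and it can often be obtained by inverting a quantum determinant \cite{FG,Far}. The dual $R$-matrix algebras of $U_\hbar(\mathfrak g)$ are determined in \cite{GRW}, and coverings of finite groups defined by ordinary racks are studied in \cite{MR}. Our first step, Proposition~\ref{propcentral}, is a counterpart without finiteness or semisimplicity of the description of surjective braided functors between fusion categories in \cite[Sec.~3]{DMNO}. That the usual quantum Frobenius map gives rise to autoequivalences of the small quantum group was developed in \cite{AG,Bic,DEN,Neg}, and we borrow from there the use of its fibres. Here we show that such a map always exists, and that its fibres account for all the dualities fixing $V$.

Next, in Section~\ref{secrigid}, we turn to rigidity. Eisermann \cite{Eis}, answering a question of Freyd and Yetter, classified the formal Yang--Baxter deformations of a finite rack. Our second main result, Theorem~\ref{thmrigid}, does this for every module of every complex semisimple quasitriangular Hopf algebra. It also gives the global statement on connected components. This is not a case of Ocneanu rigidity \cite{ENO}, since a nearby solution is not known in advance to come from a fusion category. The averaging over a finite group in \cite{Eis,EG} is our model. We replace it by two partial trace identities.

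\section{Algebraic preliminaries}

We work over a field $k$, with $\Delta h=h_{(1)}\tens h_{(2)}$ and right coactions $x\mapsto x_{(0)}\tens x_{(1)}$. We write $\CM^H$ for the category of right comodules, $X^H$ for coinvariants and $H^+=\ker\eps$. Functors are $k$-linear. General references are \cite{Ma,DNR}.

\subsection{Coquasitriangular Hopf algebras}
A coquasitriangular structure $\CR$ on $H$ gives the braiding $\Psi(x\tens y)=y_{(0)}\tens x_{(0)}\CR(x_{(1)},y_{(1)})$ and obeys
\begin{equation}\label{qcomm} \CR(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,\CR(a_{(2)},b_{(2)}).\end{equation}
The antipode is then bijective and $S^2$ preserves every subcoalgebra. We have
\begin{equation}\label{mono}\Psi^2(x\tens y)=x_{(0)}\tens y_{(0)}\,\CQ(x_{(1)},y_{(1)}),\qquad \CQ=\CR_{21}*\CR,\end{equation}
and $H$ is \emph{factorisable} if $\CQ$ is nondegenerate. A \emph{covering} of $H$ will mean a Hopf algebra surjection $p:P\to H$ such that $\CR\circ(p\tens p)$ is a coquasitriangular structure on $P$. Equivalently, $\Psi_{X,Y}$ is $P$-colinear for all $P$-comodules $X,Y$.

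A Hopf algebra with a nonzero integral $H\to k$ is projective as a left and as a right comodule over itself \cite{DNR}. All finite-dimensional and all cosemisimple Hopf algebras have such an integral.

\subsection{Quantum bundles and bi-Galois objects}\label{secbundle}
Let $H$ have bijective antipode, let $P$ be a right $H$-comodule algebra and put $Z=P^H$. We use the following results.

(a) \cite{Doi}, \cite[Thm.~I]{Schn}. Suppose that there is a colinear map $H\to P$ with $1\mapsto1$, and that the map $P\tens_ZP\to P\tens H$, $a\tens b\mapsto ab_{(0)}\tens b_{(1)}$, is surjective. Then the latter is bijective (the extension is \emph{Galois}), $P$ is faithfully flat over $Z$, and $I=(I\cap Z)P$ for every right ideal $I$ which is an $H$-subcomodule. If $\dim H<\infty$ then $P$ is finitely generated projective over $Z$ \cite{KT}.

(b) \cite{Sch96}. A \emph{bi-Galois object} is an $H$-bicomodule algebra $T$ which is a Galois extension of $k$ on both sides. Every monoidal autoequivalence of $\CM^H$ is isomorphic to a cotensor product $F_T(X)=X\square_HT\subseteq X\tens T$ for such a $T$, with monoidal structure given by the product of $T$, and every $F_T$ is an autoequivalence. Monoidal isomorphisms $F_T\cong F_{T'}$ correspond to bicomodule algebra maps $T\to T'$, all of which are bijective.

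\subsection{Matrix braided-Lie algebras}
Let $V\neq0$ be a finite-dimensional comodule of a coquasitriangular $H$, and write $\Psi_{V,V}=\mathrm{flip}\circ R$. The FRT bialgebra $A(R)$, with matrix of generators $t$, is the universal bialgebra coacting on $V$ so that $\Psi_{V,V}$ is colinear. Its transmutation is the enveloping algebra $U(\CL)$ of the matrix braided-Lie algebra $\CL$ of $V$ \cite{Ma:lie,MM}.

Let $H(R)$ be the Hopf envelope of $A(R)$ \cite{Man}. It has the same universal property among Hopf algebras and is generated by the entries of the $S^nt$, $n\ge0$. We say that $V$ \emph{generates} $H$ if the canonical map $p:H(R)\to H$ is surjective. For $H=D^\vee(G)$, the dual of $D(G)$, this is the inner faithfulness condition of \cite{MM}. The next lemma is essentially in \cite{Hay,Sch92}.

\begin{lemma}\label{lemHR} If $V$ generates $H$ then $p$ is a covering, and $H(R)$ is a finitely generated algebra.
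\end{lemma}
\begin{proof} Consider the pairs $X,Y$ of finite-dimensional $H(R)$-comodules for which $\Psi_{X,Y}$ is colinear. This condition is preserved by sums, subquotients and tensor products in each variable. It is also preserved by duals, since $\Psi_{X^*,Y}$ and $\Psi_{X,Y^*}^{-1}$ are obtained from $\Psi_{X,Y}^{-1}$ and $\Psi_{X,Y}$ by evaluation and coevaluation. It holds for $V,V$, hence for all pairs. So $H(R)$ is coquasitriangular, and is therefore generated by the entries of $t$ and $St$.
\end{proof}

\section{The universal covering}\label{seccover}

Throughout this section $H$ is factorisable and has a nonzero integral.

\subsection{Coverings are central extensions}

\begin{proposition}\label{propcentral} Let $p:P\to H$ be a covering and let $Z=P^H$ for the coaction $(\id\tens p)\Delta$.

\noindent(i) $Z$ is a central Hopf subalgebra of $P$, and is also the algebra of left coinvariants.

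\noindent(ii) $Z\subseteq P$ is a faithfully flat $H$-Galois extension on both sides.

\noindent(iii) $J\mapsto JP$ is a bijection from the Hopf ideals of $Z$ to the Hopf ideals of $P$ contained in $\ker p$. In particular, $\ker p=Z^+P$.
\end{proposition}
\begin{proof} (i) Let $X$ be a $P$-comodule. Since $p$ is onto and $\CQ$ is nondegenerate, \eqref{mono} shows that $x\in X^H$ if and only if $\Psi^2(x\tens y)=x\tens y$ for all $y$ in all finite-dimensional $P$-comodules $Y$. Thus $X^H$ is the intersection of the kernels of the $P$-colinear maps
\[ ((\Psi^2-\id)\tens\id)(\id\tens\mathrm{coev}_Y):X\to X\tens Y\tens Y^*,\]
and so is a $P$-subcomodule. Taking $X=P$ gives $\Delta Z\subseteq Z\tens P$. Coassociativity gives $\Delta Z\subseteq P\tens Z$. Hence $Z$ is a subbialgebra.

On $Z$ we have $p=\eps$, so $Z$ lies in the algebra $Z'$ of left coinvariants. Both $S$ and $S^{-1}$ send $Z'$ into $Z$, so $SZ=Z=Z'$. Finally, \eqref{qcomm} in $P$ with $a\in Z$ reads $ab=ba$.

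(ii) Let $N\subseteq Z$ be the space of values $s(1)$ of right $H$-colinear maps $s:H\to P$. If $s$ is colinear then so are $zs$ for $z\in Z$ and $(\xi\tens\id)\Delta s$ for $\xi\in P^*$. Hence $ZN\subseteq N$ and $\Delta N\subseteq Z\tens N$. As $H$ is a projective comodule, $p$ has a colinear section. This gives $z\in N$ with $\eps(z)=1$, and then
\[ 1=(Sz_{(1)})z_{(2)}\in ZN\subseteq N.\]
The canonical map is onto, as it sends $aSb_{(1)}\tens b_{(2)}$ to $a\tens p(b)$. So Section~\ref{secbundle}(a) applies. The left-handed statement is proved in the same way.

(iii) A Hopf ideal $I\subseteq\ker p$ is an $H$-subcomodule, so $I=(I\cap Z)P$, and $I\cap Z$ is a Hopf ideal of $Z$. Conversely, $JP$ is a Hopf ideal inside $\ker p$, and $JP\cap Z=J$ by faithful flatness.
\end{proof}

We can therefore write $Z=k[\Gamma]$ for an affine group scheme $\Gamma$, the \emph{covering group}.

\subsection{The covering group of $H(R)$}
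A \emph{duality of $V$} is a pair $(F,\phi)$, where $F$ is a braided monoidal autoequivalence of $\CM^H$ and $\phi:V\to F(V)$ is an isomorphism. We identify $(F,\phi)$ and $(F',\phi')$ if there is a monoidal isomorphism $\eta:F\to F'$ with $\eta_V\phi=\phi'$. Dualities form a group under
\[(F,\phi)(F',\phi')=(F'\circ F,\ F'(\phi)\circ\phi').\]
Let $\Sigma_V$ be the group of isomorphism classes of braided autoequivalences with $F(V)\cong V$, composed in the same order. Let $\Aut^\tens(\id)$ be the group of monoidal automorphisms of the identity functor.

\begin{theorem}\label{thmcover} Let $H$ be a factorisable Hopf algebra with a nonzero integral, generated by a finite-dimensional comodule $V$ with $R$-matrix $R$. Then $H(R)$ is a faithfully flat central extension
\[ k[\Gamma]\hookrightarrow H(R)\twoheadrightarrow H,\]
and $\Gamma(k)$ is canonically the group of dualities of $V$. In particular there is an exact sequence
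\begin{equation}\label{exact} 1\to\Aut^\tens(\id)\to\Aut(V)\to\Gamma(k)\to\Sigma_V\to1,\end{equation}
where $\Aut(V)$ denotes comodule automorphisms. The coverings of $H$ equipped with a generating comodule that lifts $V$ correspond bijectively, up to isomorphism, to the closed subgroup schemes of $\Gamma$.
\end{theorem}
\begin{proof} Put $P=H(R)$ and $Z=P^H$. The first assertion follows from Lemma~\ref{lemHR} and Proposition~\ref{propcentral}. So does the last, as the coverings in question are the quotients of $P$ by Hopf ideals inside $\ker p$. To identify $\Gamma(k)$, we compare both sides with the isomorphism classes of pairs $(T,f)$, where $T$ is a bi-Galois object and $f:P\to T$ is an $H$-bicomodule algebra map.

\emph{Points give pairs.} Let $\gamma:Z\to k$ be a character and $P_\gamma=P/(\ker\gamma)P$. By Proposition~\ref{propcentral} this is a nonzero bicomodule algebra, and by base change it is bi-Galois. We equip it with the quotient map. Conversely, given $(T,f)$, we have $f(Z)\subseteq T^H=k$, so $\gamma=f|_Z$ is a character. Then $f$ induces a map $P_\gamma\to T$, which is bijective by Section~\ref{secbundle}(b). So the classes of pairs correspond to $\Gamma(k)$.

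\emph{Pairs give dualities.} Linear maps $f:P\to T$ correspond to natural families
\[\phi_X:X\to X\tens T,\qquad \phi_X(x)=x_{(0)}\tens f(x_{(1)}),\]
indexed by finite-dimensional $P$-comodules. The map $f$ is left $H$-colinear exactly when all $\phi_X$ land in $F_T(X)$. It is right $H$-colinear exactly when the $\phi_X$ are, and it is an algebra map exactly when the family is monoidal. Thus a pair $(T,f)$ is the same as a monoidal natural transformation $\mathrm{res}\to F_T\circ\mathrm{res}$, where $\mathrm{res}$ takes a finite-dimensional $P$-comodule to its underlying $H$-comodule.

The source category is rigid, so this transformation is invertible. Since $\mathrm{res}$ is braided, $F_T$ respects the braiding of objects in its image. Every finite-dimensional $H$-comodule is a subquotient of such an object, because $p$ is onto. By exactness and naturality $F_T$ is braided. Hence $(F_T,\phi_V)$ is a duality.

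The whole family is determined by $\phi_V$, since all finite-dimensional $P$-comodules are obtained from $V$ by duals, tensor products, sums and subquotients. So non-isomorphic pairs give different dualities.

\emph{Every duality arises.} Given $(F,\phi)$, we may take $F=F_T$. Let $\mathcal D$ be the category of pairs $(X,\psi)$, with $X$ a finite-dimensional $H$-comodule and $\psi:X\cong F(X)$, and with morphisms commuting with $\psi$. As $F$ is exact and monoidal, $\mathcal D$ is a rigid abelian monoidal category, and its forgetful functor to vector spaces is exact, faithful and monoidal. By Tannaka reconstruction it is the category of finite-dimensional comodules of a Hopf algebra $K$, and forgetting $\psi$ gives a Hopf map $K\to H$.

Because $F$ is braided, $\Psi_{V,V}$ is an endomorphism of $(V,\phi)^{\tens2}$ in $\mathcal D$. The universal property of $P$ now gives a Hopf map $P\to K$ whose composite to $H$ is $p$. This equips each finite-dimensional $P$-comodule $X$ with an isomorphism $\phi_X:X\to F(X)$, naturally and monoidally, and $\phi_V=\phi$.

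The product of two dualities has the family $x\mapsto x_{(0)}\tens f(x_{(1)})\tens f'(x_{(2)})$, so it corresponds to the convolution $\gamma*\gamma'$. Finally, the dualities with $F\cong\id$ are the $(\id,\phi)$ with $\phi\in\Aut(V)$. Such a duality is trivial exactly when $\phi=\eta_V$ for some $\eta\in\Aut^\tens(\id)$, and $\eta_V$ determines $\eta$. This gives \eqref{exact}.
\end{proof}

The point $(\id,\phi)$ is the restriction to $Z$ of the character $t\mapsto\phi$ of $H(R)$. Hence $\Aut(V)\to\Gamma$ is a morphism of group schemes.

\begin{corollary}\label{corfinite} If $H$ is finite-dimensional then $\Gamma$ is of finite type and $H(R)$ is projective of rank $\dim H$ over $k[\Gamma]$. So $H(R)$ is Noetherian, finite over its centre and of Gelfand--Kirillov dimension $\dim\Gamma$. If moreover $H$ is semisimple and $k=\C$, then $\Gamma$ is reductive, with identity component $\Aut(V)/\Aut^\tens(\id)$ and component group $\Sigma_V$.
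\end{corollary}
\begin{proof} By Section~\ref{secbundle}(a), $P$ is finitely generated projective over $Z$, and $P\tens_ZP\cong P\tens H$ gives the rank. Then $Z$ is finitely generated by Lemma~\ref{lemHR} and the Artin--Tate lemma. In the semisimple case $\Sigma_V$ is finite by Ocneanu rigidity \cite{ENO}, while $\Aut(V)$ is a product of general linear groups.
\end{proof}

\begin{example} Let $H=u_q(\mathfrak g)^*$ over $\C$, with $\mathfrak g$ simple. Take $q$ of sufficiently large odd order, prime to the determinant of the Cartan matrix and to $3$ in type $G_2$. By \cite{DEN}, every nontrivial simple $V$ generates, $\Aut^\tens(\id)$ is trivial, and the group of braided autoequivalences is $\Aut(\mathfrak g)$. Its identity component fixes $V$, as there are finitely many simple objects. So $\Gamma(\C)$ is an extension by $\C^\times$ of a subgroup of $\Aut(\mathfrak g)$ containing the adjoint group. The FRT relations of any such $V$ thus recover the classical group.
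\end{example}

\subsection{Transfer to $U(\CL)$}
Let $B(P)$ be the transmutation of $P=H(R)$, viewed as a Hopf algebra in $\CM^H$. Since $p=\eps$ on $k[\Gamma]$, transmutation does not change products with elements of $k[\Gamma]$. So we again have a central extension $k[\Gamma]\hookrightarrow B(P)\twoheadrightarrow B(H)$. It integrates $\CL$ in the following sense.

\begin{proposition} Every bialgebra map from $U(\CL)$ to a Hopf algebra $B$ in $\CM^H$ factors uniquely through $B(P)$.
\end{proposition}
\begin{proof} Let $A$ be either $A(R)$ or $P$. By braided reconstruction \cite[Chap.~9]{Ma}, bialgebra maps from the transmutation of $A$ to $B$ correspond to monoidal lifts of $\CM^A\to\CM^H$ to the category of $B$-comodules in $\CM^H$. That category consists of the comodules of the cobosonisation $K$ of $B$, an ordinary Hopf algebra with a projection to $H$. So these maps correspond to bialgebra maps $A\to K$ over $H$. The latter are the same for $A(R)$ as for its Hopf envelope.
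\end{proof}

\subsection{The case of $D(G)$}
Now let $k=\C$. If $b:V\tens V\to\C$ is a nondegenerate colinear form, let $H(R,b)$ be the universal Hopf algebra making both $\Psi_{V,V}$ and $b$ colinear. It is a quotient of $H(R)$ with $St=b^{-1}t^{T}b$. The Hopf algebras $H_{\CC,\pi}$ of \cite{MM} are defined by imposing an antipode of this form on $A(R)$, and so are of this type.

\begin{corollary}\label{corDG} Let $G$ be a finite centreless group generated by a conjugacy class $\CC$, let $\pi$ be any irrep of the centraliser and put $m=|G/[G,G]|$. Then $V=V_{\CC,\pi}$ generates $D^\vee(G)$, and $H(R)$ is projective of rank $|G|^2$ over $\C[\Gamma]$, where
\[1\to\C^\times/\mu_m\to\Gamma\to\Sigma_V\to1.\]
If $V$ has a nondegenerate colinear form $b$, then $\dim H(R,b)=2|\Sigma_V|\,|G|^2/m$.
\end{corollary}
\begin{proof} Suppose that $\Psi^2=\id$ on $V\tens W$. For $|v|=c$ and $|w|=g$, \eqref{Psi} gives $\Psi^2(v\tens w)=cgc^{-1}\la v\tens c\la w$. Hence $g$ commutes with $\CC$, so $g=e$, and then $\CC$ acts trivially on $W$. Thus $W$ is trivial, and $V$ generates by the double centraliser theorem \cite{Mu}. The group $\Aut^\tens(\id)$ consists of the central grouplike elements of $D(G)$, which here are the $m$ linear characters of $G$. Now apply Corollary~\ref{corfinite}.

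The covering group of $H(R,b)$ consists of the points for which $f:P\to P_\gamma$ factors through $H(R,b)$. By the proof of Theorem~\ref{thmcover}, this happens exactly when $b$ is a morphism in $\mathcal D$, that is, when $F(b)\circ(\phi\tens\phi)=b$. As $V$ is simple, $b$ and $\phi$ are unique up to scalars. So each $F$ has exactly two such $\phi$. The covering group therefore has order $2|\Sigma_V|/m$, and it is reduced since $k=\C$.
\end{proof}

\begin{example}\label{exS3} (i) Let $G=S_3$, let $\CC$ be the 2-cycles and let $\pi=\pi_\pm$ be either irrep of $\mathbb Z_2$. There is just one nontrivial braided autoequivalence \cite{NR}. It is the electric--magnetic duality \cite{BSW}, which exchanges the 2-dimensional irrep of $S_3$ with the quasiparticle $(\text{3-cycles},1)$. It fixes the $V_{\CC,\pi_\pm}$, since these are the only 3-dimensional irreps and their twists differ. Thus $|\Sigma_V|=m=2$ and
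\[\dim H_{\CC,\pi_\pm}=\dim B_{\CC,\pi_\pm}=72.\]
This identifies the extension observed in \cite{MM}.

(ii) If $G$ is nonabelian simple, the corollary applies to all $\CC\ne\{e\}$ and all $\pi$. Here $\Sigma_V$ is the stabiliser of $V$ in $H^2(G,\C^\times)\rtimes\mathrm{Out}(G)$, by \cite{NR}. When this stabiliser is trivial, as it always is for the Monster, the map $t\mapsto p(t)\tens z$ is an isomorphism on coinvariants. It is then an isomorphism $H(R)\cong D^\vee(G)\tens\C[z,z^{-1}]$ of Galois extensions.
\end{example}

\section{Rigidity}\label{secrigid}

From now on $k=\C$ and we work with modules. Let $U$ be a semisimple Hopf algebra with quasitriangular structure $\CR=\sum a_i\tens b_i$, so that
\[(\Delta\tens\id)\CR=\CR_{13}\CR_{23},\qquad(\id\tens\Delta)\CR=\CR_{13}\CR_{12}.\]
By \cite{LR}, $U$ is cosemisimple and $S^2=\id$, whence $\CR^{-1}=(S\tens\id)\CR=(\id\tens S)\CR$. Let $V$ be a module of dimension $d\geq 1$ and let $R$ be the action of $\CR$ on $V\tens V$. Subscripts without brackets denote tensor positions, $\tr_j$ is the trace over position $j$, and $x^g=g^{-1}xg$.

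\subsection{Recap of Yang--Baxter deformations}
Let $\CY(V)\subseteq GL(V\tens V)$ be the scheme defined by $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. The group $GL(V)$ acts on it through conjugation by $g\tens g$, and $\C^\times$ acts by scaling. The product $RF$ is a solution if and only if
\begin{equation}\label{YBF} F_{12}^{R_{13}R_{23}}F_{13}^{R_{23}}F_{23}=F_{23}^{R_{13}R_{12}}F_{13}^{R_{12}}F_{12}.\end{equation}
The tangent spaces at $R$ to $\CY(V)$ and to the $GL(V)$-orbit are therefore $\ker\delta$ and $\im\partial$, where
\begin{align}
\label{delta}\delta f&=\big(f_{12}^{R_{13}R_{23}}-f_{12}\big)+\big(f_{13}^{R_{23}}-f_{13}^{R_{12}}\big)+\big(f_{23}-f_{23}^{R_{13}R_{12}}\big),\\
\nonumber\partial y&=(y_1+y_2)^R-(y_1+y_2)
\end{align}
for $f\in\End(V\tens V)$ and $y\in\End(V)$. Following \cite{Eis}, call $f$ \emph{entropic} if each of the three brackets in \eqref{delta} vanishes. The entropic maps form an algebra $\CE$. We also need the algebra
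\[E=\{x\in\End(V)\mid x_2\text{ commutes with }R_{21}R\}.\]
Since $\CL$ acts on $V$ by the entries of $R_{21}R$, this is the commutant of the braided-Lie algebra. Both $E$ and $\CE$ depend only on $R$, and $\End_U(V)\subseteq E$.

\subsection{Averaging by partial traces}
Let $U^+$ and $U^-$ be the spans of the first and second legs of $\CR$. They are Hopf subalgebras, and $U^+U^-$ is a quasitriangular Hopf subalgebra \cite{Rad}. We may replace $U$ by $U^+U^-$, or by its quotient by a Hopf ideal annihilating $V$, without changing $R$ or losing semisimplicity. After finitely many such steps $(U,V)$ is \emph{reduced}: $U=U^+U^-$ and the matrix coefficients of $V$ generate the algebra $U^*$. We assume this in the present subsection, and put
\[\chi^+=\sum a_i\,\tr_V(b_i),\qquad\chi^-=\sum\tr_V(a_i)\,b_i.\]

\begin{lemma}\label{lemint} The integral $\Lambda\in U$ with $\eps(\Lambda)=1$ has the form $\Lambda=q_+(\chi^+)q_-(\chi^-)$ for polynomials $q_\pm$ with $q_\pm(d)=1$.
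\end{lemma}
\begin{proof} Evaluating the second leg of $\CR$ in $V$ gives a $d$-dimensional $U^+$-comodule with character $\chi^+$, whose coefficients generate $U^+$. So left multiplication by $\chi^+$ on the span of the irreducible characters $\chi_j\in U^+$ has an irreducible nonnegative matrix. The normalised integral $\Lambda^+=\sum_j\eps(\chi_j)\chi_j/\dim U^+$ is a positive eigenvector with eigenvalue $d$. By the Perron--Frobenius theorem, $d$ is an algebraically simple eigenvalue. Its spectral projection is multiplication by some $q_+(\chi^+)$ with $q_+(d)=1$. Applying this to $1$ and comparing counits gives $q_+(\chi^+)=\Lambda^+$. In the same way $\Lambda^-=q_-(\chi^-)$. Finally,
\[\Lambda=\Lambda^+\Lambda\Lambda^-\in\Lambda^+U^+U^-\Lambda^-=\C\Lambda^+\Lambda^-,\]
and the counit fixes the scalar.
\end{proof}

For a module $X$, let $U$ act on $\End(X)$ by $x\ra u=(Su_{(1)})xu_{(2)}$. Then $\ra\Lambda$ projects onto $\End_U(X)$. As $S^2=\id$, the trace of a $U$-linear map over its first or last tensor position is $U$-linear.

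\begin{lemma}\label{lemtrace} For $y\in\End(V)$ we have $\tr_2(y_1^R)=y\ra\chi^+$ and $\tr_1(y_2^R)=y\ra\chi^-$. Moreover, for $f\in\End(V\tens V)$,
\begin{align}
\label{tr1}\tr_2\,\partial y&=y\ra\chi^+-dy,&\tr_1\,\partial y&=y\ra\chi^--dy,\\
\label{tr2}\tr_3\,\delta f&=f\ra\chi^+-df-\partial(\tr_2f),&\tr_1\,\delta f&=df-f\ra\chi^-+\partial(\tr_1f).
\end{align}
\end{lemma}
\begin{proof} Let $x\in\End(X)$. Conjugating $x\tens1$ by $\CR$ on $X\tens V$ and tracing over $V$ gives $\sum(Sa_i)xa_j\,\tr(b_ib_j)=x\ra\chi^+$. Doing the same for $1\tens x$ on $V\tens X$ gives $\sum\tr(a_ia_j)(Sb_i)xb_j=x\ra\chi^-$. With $X=V$ this is the first assertion. With $X=V\tens V$ it gives
\[\tr_3\,f_{12}^{R_{13}R_{23}}=f\ra\chi^+,\qquad\tr_1\,f_{23}^{R_{13}R_{12}}=f\ra\chi^-.\]
Next, $S^2=\id$ implies $\sum(Sa_i)a_j\tens b_jb_i=1\tens1=\sum a_jSa_i\tens b_ib_j$. By cyclicity of the trace, if an operator $A$ acts trivially in position $r$, then
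\begin{equation}\label{slide}\tr_s(A^{R_{rs}})=\tr_s(A)=\tr_s(A^{R_{sr}}).\end{equation}
This proves \eqref{tr1}. Now put $x=\tr_2f$ and $y=\tr_1f$. By \eqref{slide}, $\tr_3$ sends the three brackets of \eqref{delta} to
\[f\ra\chi^+-df,\qquad x_1-x_1^R,\qquad x_2-x_2^R.\]
Likewise $\tr_1$ sends them, after renumbering positions, to $y_1^R-y_1$, $y_2^R-y_2$ and $df-f\ra\chi^-$.
\end{proof}

The next result plays the role of Whitehead's lemma. We allow $\delta f\neq0$ so as to treat all orders of a deformation at once.

\begin{proposition}\label{propwh} We have $\CE=\End_U(V\tens V)\cap(E\tens\End(V))$. If $\delta f$ is $U$-linear and lies in $E\tens\End(V\tens V)$, then $f\in\im\partial+\CE$.
\end{proposition}
\begin{proof} The first and third brackets of \eqref{delta} vanish exactly when $f$ commutes with the generators of $U^+$ and of $U^-$, that is, when $f$ is $U$-linear. For such an $f$, the operators $f_{13}^{R_{23}}=\Psi_{23}^{-1}f_{12}\Psi_{23}$ and $f_{13}^{R_{12}}=\Psi_{12}^{-1}f_{23}\Psi_{12}$ are $U$-linear, hence so is $\delta f$. Also $f_{13}$ commutes with $R_{12}R_{32}$ and with $R_{23}R_{21}$, so
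\begin{equation}\label{two}\delta f=f_{13}^{R_{23}}-f_{13}^{R_{32}^{-1}}=f_{13}^{R_{21}^{-1}}-f_{13}^{R_{12}}.\end{equation}
The last expression vanishes exactly when $f_{13}$ commutes with $R_{12}R_{21}$, that is, when $f\in E\tens\End(V)$. This proves the first statement.

Put $\CN=\im\partial+\End_U(V\tens V)$. Whenever $\delta f$ is $U$-linear, \eqref{tr2} gives
\[f\ra\chi^\pm\equiv df\pmod\CN.\]
This applies in particular to $f\in\CN$, so $\CN$ is stable under $\ra\chi^\pm$. For the given $f$, Lemma~\ref{lemint} then yields $f\equiv f\ra\Lambda\equiv0$ modulo $\CN$. We may therefore assume that $f$ is $U$-linear.

The algebra $E$ is stable under $\ra$, because $(x\ra u)_2=(x_2)\ra u$ and $R_{21}R$ is $U$-linear. By semisimplicity there is a projection $e$ of $\End(V)$ with kernel $E$ which commutes with $\ra$. An element $\sum x^i\tens y^i$ of $\End(V\tens V)$ is $U$-linear if and only if
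\begin{equation}\label{lin}\sum(x^i\ra u)\tens y^i=\sum x^i\tens u_{(1)}y^iSu_{(2)}\qquad\text{for all }u\in U.\end{equation}
So $f'=(e\tens\id)f$ is $U$-linear. The middle expression in \eqref{two} conjugates only in positions $2$ and $3$. Hence $\delta f'=(e\tens\id\tens\id)\delta f=0$. By the first paragraph $f'\in E\tens\End(V)$, so $f'=(e\tens\id)f'=0$. Thus $f\in\CE$.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thmrigid} Let $R$ be the $R$-matrix of a $d$-dimensional module $V$ of a complex semisimple quasitriangular Hopf algebra.

\noindent(i) The tangent space to $\CY(V)$ at $R$ is $\im\partial\oplus\CE$.

\noindent(ii) Every solution $R(\hbar)$ over $\C[[\hbar]]$ with $R(0)=R$ is conjugate, by an element of $1+\hbar\End(V)[[\hbar]]$, to $RF$ with $F\in1+\hbar\CE[[\hbar]]$.

\noindent(iii) The $GL(V)$-orbit of $R$ is closed.

\noindent(iv) If $E=\C$, then the solutions $\lambda(g\tens g)R(g\tens g)^{-1}$, for $\lambda\in\C^\times$ and $g\in GL(V)$, form a smooth connected component of $\CY(V)$, of dimension $d^2$.
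\end{theorem}
\begin{proof} The statements depend only on $R$, so we assume that $(U,V)$ is reduced.

(i) Proposition~\ref{propwh} gives $\ker\delta=\im\partial+\CE$. Suppose that $\partial y$ is $U$-linear. By \eqref{tr1}, $y\ra\chi^\pm\equiv dy$ modulo $\End_U(V)$, so $y\equiv y\ra\Lambda\equiv0$. Thus $y$ is $U$-linear and $\partial y=0$. Hence the sum is direct, and $\ker\partial=\End_U(V)$.

(ii) Write $R(\hbar)=RF$ and suppose that the coefficients of $F$ below order $n\ge1$ lie in $\CE$. Let $f$ be the coefficient of $\hbar^n$. By \eqref{YBF}, $\delta f$ lies in the algebra generated by the $g_{12}$, $g_{23}$ and $g_{13}^{R_{23}}$ for $g\in\CE$. These operators are $U$-linear and lie in $E\tens\End(V\tens V)$. By Proposition~\ref{propwh}, $f-\partial y\in\CE$ for some $y$. Conjugation by $1-\hbar^ny$ replaces $f$ by $f-\partial y$ and leaves the lower coefficients alone. The product of these conjugations converges $\hbar$-adically.

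(iii) If the orbit is not closed, some one-parameter subgroup takes $R$ to a limit outside it \cite[Thm.~1.4]{Kem}. So let $s\mapsto s^y$ be a one-parameter subgroup under which $R$ has a limit $R_0$ as $s\to0$. We show that $R_0$ is conjugate to $R$.

Put $Y=y_1+y_2$, and grade $\End(V)$ by $[y,\ ]$ and $\End(V\tens V)$ by $[Y,\ ]$. Partial traces preserve degree. Let $\mathfrak n\subseteq\End(V)$ be the part of positive degree. The components of $R$ have degree $\ge0$, and the one of degree $0$ is $R_0$. The components of $R^{-1}$ also have degree $\ge0$, as it is a polynomial in $R$. By Lemma~\ref{lemtrace}, the maps $\ra\chi^\pm$ therefore preserve $\mathfrak n$.

Now $\partial y=R^{-1}[Y,R]$ has only components of positive degree, so $y\ra\chi^\pm\equiv dy$ modulo $\mathfrak n$ by \eqref{tr1}. By Lemma~\ref{lemint}, the $U$-linear map $y'=y\ra\Lambda$ lies in $y+\mathfrak n$. Since $[y,\ ]$ is invertible in each positive degree, $y'=g^{-1}yg$ for some $g\in1+\mathfrak n$. As $R$ commutes with $y'_1+y'_2$, the operator $(g\tens g)R(g\tens g)^{-1}$ commutes with $Y$. It is thus equal to its component of degree $0$, which is $R_0$.

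(iv) If $E=\C$ then $\End_U(V)=\C$, and $\CE=\C$ by Proposition~\ref{propwh} and \eqref{lin}. By (i), the orbit $\mathcal O$ of $GL(V)\times\C^\times$ has the same tangent space at $R$ as $\CY(V)$, of dimension $(d^2-1)+1$. As $\mathcal O$ is smooth and homogeneous, $\CY(V)$ is smooth along $\mathcal O$ and $\mathcal O$ is open.

Suppose that $\lambda_nR_n\to R'\in\CY(V)$, with each $R_n$ conjugate to $R$. Taking determinants, $\lambda_n^{d^2}$ has a nonzero limit. After passing to a subsequence, $\lambda_n\to\lambda\ne0$, and then $R'/\lambda$ is conjugate to $R$ by (iii). So the constructible set $\mathcal O$ is also closed, and it is connected.
\end{proof}

\begin{corollary} In each dimension there are, up to conjugation and scaling, only finitely many $R$-matrices with $E=\C$ that come from semisimple quasitriangular Hopf algebras.
\end{corollary}
\begin{proof} The scheme $\CY(V)$ has finitely many connected components.\end{proof}

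In the setting of Section~\ref{seccover} the answer is completely explicit.

\begin{corollary}\label{corfact} Let $U$ be semisimple and factorisable, and let $V$ generate $U^*$. Then $E=\End_U(V)$ and $\CE=E\tens E$. Up to conjugation, the formal deformations of $R$ are exactly the $RF$ with $F\in1+\hbar(E\tens E)[[\hbar]]$ itself a solution of the Yang--Baxter equation. If $V$ is simple, its $R$-matrix determines a connected component as in Theorem~\ref{thmrigid}(iv).
\end{corollary}
\begin{proof} Let $\CQ=\CR_{21}\CR$. For a module $X$ let $L_X\subseteq U$ be the span of the $(\xi\tens\id)\CQ$, with $\xi$ a matrix coefficient of $X$. As $\CQ$ commutes with $\Delta U$,
\[(\Delta\tens\id)\CQ=\CR_{32}\CQ_{13}\CR_{23}=\CQ_{23}\CR_{21}\CQ_{13}\CR_{21}^{-1}.\]
Hence $L_{X\tens Y}\subseteq L_YL_X$. By the hypotheses, $L_V$ therefore generates the algebra $U$ (for $D(G)$ compare \cite{MM}). So $(U,V)$ is reduced and $E=\End_U(V)$. Proposition~\ref{propwh} and \eqref{lin} give $\CE=E\tens E$. For $F$ with coefficients in $E\tens E$, all the conjugations in \eqref{YBF} are trivial.
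\end{proof}

\begin{example} By Corollaries~\ref{corDG} and~\ref{corfact}, if $G$ is centreless and generated by $\CC$ then every $V_{\CC,\pi}$ gives a connected component of the scheme of solutions. For trivial $\pi$, formal rigidity is due to \cite{Eis}. For the 2-cycles of $S_3$ we obtain a 9-dimensional component among the $9\times9$ solutions. For the 2-cycles of $S_n$, $n\ge3$, the result includes the braidings that define the Fomin--Kirillov algebras. No continuous family of invertible solutions can leave any of these, except by conjugation and scaling.
\end{example}

\section{Concluding remarks}

The braided-Lie algebra of a generating quasiparticle has a universal integration. This differs from the original quantum group only by a classical central piece, made of the automorphisms of the quasiparticle and the dualities that fix it. In the semisimple case these automorphisms also account for all deformations of the $R$-matrix. Example~\ref{exS3} links two themes of \cite{MM}: an exchange of a conjugacy class with an irrep is what makes the Hopf quotient there larger than the double.

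Some questions remain. We have not identified the covering group when $H$ is not factorisable, which is needed for quasiparticles that do not generate. One should expect supergroups there. Theorem~\ref{thmrigid}(iv) fails without semisimplicity, since the standard $R$-matrix of $u_q(sl_2)$ deforms with $q$. It would be interesting to know how far such deformations are governed by $\Gamma$. Finally, we have not addressed when the braided Killing form is nondegenerate, which would be the analogue of Cartan's criterion.

\begin{thebibliography}{99}
\bibitem{AG} S. Arkhipov and D. Gaitsgory, Another realization of the category of modules over the small quantum group, Adv. Math. 173 (2003).
\bibitem{BSW} S. Beigi, P. Shor and D. Whalen, The quantum double model with boundary: condensations and symmetries, Comm. Math. Phys. 306 (2011).
\bibitem{Bic} J. Bichon, The group of bi-Galois objects over the coordinate algebra of the Frobenius--Lusztig kernel of $SL(2)$, Glasg. Math. J. 58 (2016).
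\bibitem{DNR} S. D\u asc\u alescu, C. N\u ast\u asescu and \c S. Raianu, \emph{Hopf Algebras: An Introduction}, Marcel Dekker, 2001.
\bibitem{DEN} A. Davydov, P. Etingof and D. Nikshych, Autoequivalences of tensor categories attached to quantum groups at roots of 1, arXiv:1703.06543.
\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, J. Reine Angew. Math. 677 (2013).
\bibitem{Doi} Y. Doi, Algebras with total integrals, Comm. Algebra 13 (1985).
\bibitem{Eis} M. Eisermann, Yang--Baxter deformations of quandles and racks, Algebr. Geom. Topol. 5 (2005).
\bibitem{EG} P. Etingof and M. Gra\~na, On rack cohomology, J. Pure Appl. Algebra 177 (2003).
\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, On fusion categories, Ann. of Math. 162 (2005).
\bibitem{Far} M. Farinati, Universal quantum (semi)groups and Hopf envelopes, arXiv:2008.09937.
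\bibitem{FG} M. Farinati and G. A. Garc\'ia, Quantum function algebras from finite-dimensional Nichols algebras, J. Noncommut. Geom. 14 (2020).
\bibitem{GRW} S. Gautam, M. Rupert and C. Wendlandt, The $R$-matrix formalism for quantized enveloping algebras, arXiv preprint (2022).
\bibitem{Hay} T. Hayashi, Quantum groups and quantum determinants, J. Algebra 152 (1992).
\bibitem{Kem} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978).
\bibitem{KT} H. F. Kreimer and M. Takeuchi, Hopf algebras and Galois extensions of an algebra, Indiana Univ. Math. J. 30 (1981).
\bibitem{LR} R. Larson and D. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, J. Algebra 117 (1988); Semisimple cosemisimple Hopf algebras, Amer. J. Math. 110 (1988).
\bibitem{Ma:lie} S. Majid, Quantum and braided-Lie algebras, J. Geom. Phys. 13 (1994).
\bibitem{Ma} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge Univ. Press, 1995.
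\bibitem{MM} S. Majid and L. S. McCormack, Quantum geometric Wigner construction for $D(G)$ and braided racks, arXiv:2407.11835.
\bibitem{MR} S. Majid and K. Rietsch, Lie theory and coverings of finite groups, J. Algebra 389 (2013).
\bibitem{Man} Yu. I. Manin, \emph{Quantum Groups and Non-Commutative Geometry}, CRM, Montr\'eal, 1988.
\bibitem{Mu} M. M\"uger, On the structure of modular categories, Proc. London Math. Soc. 87 (2003).
\bibitem{Neg} C. Negron, Log-modular quantum groups at even roots of unity and the quantum Frobenius I, arXiv:1812.02277.
\bibitem{NR} D. Nikshych and B. Riepel, Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories, J. Algebra 411 (2014).
\bibitem{Rad} D. Radford, Minimal quasitriangular Hopf algebras, J. Algebra 157 (1993).
\bibitem{Sch92} P. Schauenburg, \emph{On Coquasitriangular Hopf Algebras and the Quantum Yang--Baxter Equation}, Algebra Berichte 67, 1992.
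\bibitem{Sch96} P. Schauenburg, Hopf bi-Galois extensions, Comm. Algebra 24 (1996).
\bibitem{Schn} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990).
\end{thebibliography}

\end{document}
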